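# Robust growth of long-only portfolios in ergodic markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an equity market in which only the covariance structure and the long-run density of the market weights are known, we maximize the worst-case growth rate over all long-only portfolios. Itkin and Larsson solved this problem for concave generating functions and left the general case open. By duality we reduce it to a minimization over stationary drifts. For any number of stocks, the optimal rate is the value of a variational problem with a gradient constraint. It is the same for adapted, feedback and functionally generated portfolios, and a saddle point exists whenever it is finite. We also treat stochastic factors and ranked data with discontinuous volatility, and we solve volatility-stabilized and first-order markets explicitly.

## 1. Introduction

The classical growth-optimal portfolio is computed from covariances and expected returns. Covariances can be read off a price path, whereas expected returns can hardly be estimated at all. Fernholz [5, Problems 3.1.7 and 3.1.8] therefore asked for a theory of portfolio optimization that rests on observable quantities. Besides the covariance, a natural candidate is the long-run distribution of the *market weights* $X=(X^1,\dots,X^d)$, since the capital distribution of equity markets has been stable for decades.

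Kardaras and Robertson [11] made this precise. Let $\Pi$ be the class of all models in which $X$ has covariance matrix $c(X_t)$ and limiting occupation density $p$. Let $g(\pi,P)$ be the growth rate of a portfolio $\pi$ in the model $P$. Their problem is to

$$\text{maximize }\ \inf_{P\in\Pi}g(\pi,P)\ \text{ among all portfolios }\pi. \tag{1.1}$$

Under smoothness, integrability and nonexplosion assumptions, they show that the value is a Donsker–Varadhan functional and that the optimal portfolio is functionally generated. Itkin, Koch, Larsson and Teichmann [9] add a stochastic factor, in general at the price of modifying the covariance near the boundary of the state space. Binkert, Itkin, Mangers Bastian and Teichmann [2] consider factors with known dynamics.

These papers allow unlimited short sales, and the optimal portfolios can use them heavily. Itkin and Larsson [10] accordingly proposed four *long-only* versions of (1.1), in which one admits

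- (P1) all long-only portfolios,
- (P2) those in feedback form,
- (P3) those that are functionally generated,
- (P4) those generated by a concave function.

They solved (P4), and they solved (P2) for two stocks. For $d\ge3$, problems (P1)–(P3) remained open. The method of [11] builds a worst-case diffusion from a smooth optimal generating function, and under constraints such smoothness typically fails [10].

In this paper we solve (P1) in every dimension and show that (P2) and (P3) have the same value. In the setting of [10] we need none of the integrability and nonexplosion assumptions made there. The value can exceed what smooth concave generating functions achieve by an arbitrarily large factor. For $d\ge3$, the worst-case model of the unconstrained problem need not remain a worst case.

As is customary in robust utility maximization (see, e.g., [16]), we replace the saddle-point problem by a minimization over models. Two facts make this possible here. First, in logarithmic coordinates the long-only condition confines the gradient of a generating function to a fixed simplex, so it survives truncation and convolution. Second, every integrable solution of the stationary Fokker–Planck equation for the drift is realized by a model in $\Pi$. We prove this ergodic version of the superposition principle for measurable coefficients, so no regularity of the optimizer is required.

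Section 2 describes the market. Section 3 proves a lower bound and explains the dual problem, and Section 4 shows that there is no duality gap. Section 5 constructs the required stationary drift and completes the solution of (P1). Section 6 contains explicit results. Section 7 treats ranked data and returns to the unconstrained problem.

## 2. The market and the robust growth problem

Fix $d\ge2$ and $m\ge0$. Let $H=\{y\in\mathbb R^d:\sum_i y_i=0\}$, let $\mathsf P$ be the orthogonal projection onto $H$, and put $\mathbf e=(1/d,\dots,1/d)$. The map $x\mapsto y=\mathsf P\log x$ is a diffeomorphism from the open unit simplex onto $H$, with inverse

$$x_i=e^{y_i-\omega(y)},\qquad \omega(y)=\log\sum_j e^{y_j}.$$

We describe the market weights by $Y=\mathsf P\log X$, and we allow an observed, nontraded factor $U$ with values in $\mathbb R^m$. Thus $Z=(Y,U)$ is the coordinate process on $C([0,\infty);E)$, where $E=H\times\mathbb R^m$, with its right-continuous natural filtration. We regard $H$ as a subspace of the Euclidean space $E$ and write $A:B=\operatorname{tr}(AB^\top)$.

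The inputs are a covariance function $a$ and a probability measure $\mu=q\,dz$ on $E$. The following assumption is in force throughout.

**Assumption 2.1.** The functions $a$ and $q$ are Borel, and $q>0$. Each $a(z)$ is a symmetric $d\times d$ matrix with $a(z)\mathbf e=0$ that is positive definite on $H$. The inverse of $qa$ on $H$ is locally integrable.

**Definition 2.1.** The class $\Pi$ consists of all laws $P$ under which:

1. $Y$ is a semimartingale with $\langle Y\rangle=\int_0^\cdot a(Z_t)\,dt$;
2. $T^{-1}\int_0^Th(Z_t)\,dt\to\int h\,d\mu$ a.s. for every Borel $h$ with $\int h^+d\mu<\infty$;
3. the laws of $Y_t$, $t\ge0$, are tight.

For $m=0$ this is the class of [10, 11] in logarithmic coordinates. Indeed, $\mu$ is the image of $p\,dx$, and $a=\mathsf P\operatorname{diag}(x)^{-1}c\operatorname{diag}(x)^{-1}\mathsf P$. The inputs in [10] are twice continuously differentiable and nondegenerate, so they satisfy Assumption 2.1.

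Portfolio weights are constrained to a compact convex set $K\subset\mathbf e+H$ that contains $\mathbf e$ in its relative interior. The long-only constraint corresponds to the closed unit simplex. We write portfolios as $\pi=\mathbf e+\theta$ with $\theta\in C:=K-\mathbf e$, and we fix $0<r\le R$ such that

$$\{\theta\in H:|\theta|\le r\}\subset C\subset\{\theta\in H:|\theta|\le R\}.$$

Let $\mathcal A$ be the class of predictable $C$-valued processes. Wealth relative to the market solves $dV^\theta/V^\theta=\sum_i\pi^i\,dX^i/X^i$ with $V_0^\theta=1$. Itô's formula gives

$$\log V_T^\theta=\omega(Y_0)-\omega(Y_T)+\int_0^T\theta_t\cdot dY_t+\int_0^T\gamma(Z_t,\theta_t)\,dt, \tag{2.1}$$

where

$$\gamma(z,\theta)=\frac12\sum_i\Big(\theta_i+\frac1d\Big)a_{ii}(z)-\frac12\,\theta\cdot a(z)\theta$$

is the excess growth rate. As in [10, 11], we set

$$g(\theta,P)=\sup\Big\{s\in\mathbb R:\lim_{T\to\infty}P\big[T^{-1}\log V_T^\theta\ge s\big]=1\Big\}.$$

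With the convention $\inf\emptyset=\infty$, our aim is to determine

$$\lambda=\sup_{\theta\in\mathcal A}\inf_{P\in\Pi}g(\theta,P), \tag{2.2}$$

together with an optimal portfolio and a worst-case model.

One case is immediate. We have $\gamma(z,0)=\operatorname{tr}a(z)/(2d)$. If $\operatorname{tr}a\notin L^1(\mu)$, the equal-weighted portfolio therefore has infinite growth rate under every $P\in\Pi$. This portfolio is generated by the geometric mean, so all four problems have the value $\infty$. From now on we may thus suppose that

$$\int\operatorname{tr}a\,d\mu<\infty. \tag{2.3}$$

On $C$, both $|\gamma(z,\cdot)|$ and its Lipschitz constant are bounded by $c_0\operatorname{tr}a(z)$, where $c_0$ depends only on $R$.

## 3. Outline of the duality approach

For $\varphi\in C_c^\infty(H)$, the portfolio $\mathbf e+\nabla\varphi(Y)$ is generated, in the sense of [5], by the function $(x_1\cdots x_d)^{1/d}\exp\varphi(\mathsf P\log x)$. Define

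$$j_\varphi=\gamma(\cdot,\nabla\varphi)-\tfrac12a:\nabla^2\varphi,\qquad J(\varphi)=\int j_\varphi\,d\mu,$$

and

$$\mathcal G=\{\varphi\in C_c^\infty(H):\nabla\varphi\in C\},\qquad I=\sup_{\varphi\in\mathcal G}J(\varphi).$$

The first part of the next lemma is the growth-rate invariance observed in [11]. The second part uses Cover's idea of mixing portfolios [3]; see also [4].

**Lemma 3.1.** *For $\varphi\in C_c^\infty(H)$ and $P\in\Pi$, we have $T^{-1}\log V_T^{\nabla\varphi(Y)}\to J(\varphi)$ in probability. Moreover, there is $\theta^*\in\mathcal A$ such that $g(\theta^*,P)\ge I$ for all $P\in\Pi$.*

*Proof.* By (2.1) and Itô's formula,

$$\log V_T^{\nabla\varphi(Y)}=(\varphi-\omega)(Y_T)-(\varphi-\omega)(Y_0)+\int_0^Tj_\varphi(Z_t)\,dt. \tag{3.1}$$

Conditions 2 and 3 of Definition 2.1 give the first claim.

Choose $\varphi_n\in\mathcal G$ with $J(\varphi_n)\to I$, and put $\theta^n_t=1_{\{t>n\}}\nabla\varphi_n(Y_t)$. The ratio $W^n=V^{\theta^n}/V^0$ equals one up to time $n$, and afterwards

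$$\log W_t^n=\varphi_n(Y_t)-\varphi_n(Y_n)+\int_n^t(j_{\varphi_n}-j_0)(Z_s)\,ds.$$

This defines a predictable process without reference to $P$, if we set $W_t^n=1$ when $\int_0^t\operatorname{tr}a(Z_s)\,ds=\infty$. By convexity of $C$,

$$\theta^*=\frac{\sum_{n\ge1}2^{-n}W^n\theta^n}{\sum_{n\ge1}2^{-n}W^n}$$

belongs to $\mathcal A$. On a bounded time interval only finitely many $\theta^n$ are nonzero, and adding the wealth equations gives $V^{\theta^*}=\sum_n2^{-n}V^{\theta^n}$. Hence $g(\theta^*,P)\ge g(\theta^n,P)=J(\varphi_n)$ for every $n$. ∎

An upper bound requires models. We extend $a$ to a covariance function on $E$ by setting

$$\alpha(z)=\operatorname{diag}\big(a(z),\,q(z)^{-1}e^{-|z|^2}\mathrm{Id}_m\big),$$

so that $\alpha=a$ if $m=0$. Then $\operatorname{tr}\alpha\in L^1(\mu)$, and $(q\alpha)^{-1}$ is locally integrable. Let $\mathcal B$ be the class of *stationary drifts*, that is, of Borel maps $b:E\to E$ with $\int|b|\,d\mu<\infty$ and

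$$\int\Big(\frac12\alpha:\nabla^2f+b\cdot\nabla f\Big)d\mu=0\qquad\text{for all }f\in C_c^\infty(E). \tag{3.2}$$

In a stationary model with drift $b$, a Borel feedback rule $\theta:E\to C$ should grow at the rate

$$\Psi(\theta,b)=\int\big[\theta(z)\cdot b(z)+\gamma(z,\theta(z))\big]\,\mu(dz).$$

The integrand has a unique pointwise maximizer $\theta^b(z)\in C$. It depends continuously on $(a(z),b(z))$ and is therefore Borel. This is the constrained growth-optimal portfolio of an investor who knows $b$. The dual problem is to

$$\text{minimize }\ D(b):=\Psi(\theta^b,b)\ \text{ among all }b\in\mathcal B. \tag{3.3}$$

Here is why (3.3) should have the value $I$. Equation (3.2) determines the flux $qb$ only up to a divergence-free field $w$, and adding $w$ changes $\Psi(\theta,b)$ by $\int\theta\cdot w\,dz$. If $\theta$ is not a gradient, circulation can thus make its growth rate arbitrarily negative. A related argument with closed paths appears in discrete time in [14]. If $\theta$ is a gradient, circulation has no effect. Interchanging the maximum over $\theta$ and the infimum over $w$ should therefore leave only the gradients. The next section makes this rigorous.

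## 4. Verification theorems

**Assumption 4.1.** The class $\mathcal B$ is not empty.

We discuss this assumption in Section 5. Let $\mathcal L$ be the class of Lipschitz functions $\varphi:H\to\mathbb R$ with $\nabla\varphi\in C$ a.e. We always use $C$-valued Borel versions of such gradients. Throughout, $\rho_\varepsilon$ is a smooth probability density supported in the ball of radius $\varepsilon$.

**Lemma 4.1.** *For each $\varphi\in\mathcal L$ there are $\varphi_n\in\mathcal G$ with $\nabla\varphi_n\to\nabla\varphi$ a.e. For every $b\in\mathcal B$ we then have $J(\varphi_n)\to\Psi(\nabla\varphi,b)$.*

*Proof.* Put $\psi_n(y)=(n-r|y|)^+$. Then $\pm\psi_n\in\mathcal L$, and $\mathcal L$ is closed under maxima and minima. Hence

$$\widetilde\varphi_n=(-\psi_n)\vee(\varphi\wedge\psi_n)$$

belongs to $\mathcal L$. It has compact support and agrees with $\varphi$ on any given ball for large $n$. Since $C$ is closed and convex, $\varphi_n=\widetilde\varphi_n*\rho_{1/n}$ belongs to $\mathcal G$. The gradients converge at every Lebesgue point of $\nabla\varphi$.

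Apply (3.2) to $f(y,u)=\varphi_n(y)\chi(u/k)$, where $\chi\in C_c^\infty(\mathbb R^m)$ equals one near the origin, and let $k\to\infty$. Since $b$ and $\alpha$ are integrable, we obtain $J(\varphi_n)=\Psi(\nabla\varphi_n,b)$. Dominated convergence completes the proof. ∎

Under Assumption 4.1 we can therefore extend $J$ from $\mathcal G$ to $\mathcal L$ by

$$J(\varphi)=\int\big[\nabla\varphi\cdot b+\gamma(\cdot,\nabla\varphi)\big]\,d\mu. \tag{4.1}$$

The right-hand side does not depend on $b\in\mathcal B$, and $\sup_{\mathcal L}J=I$.

**Theorem 4.1.** *Under Assumption 4.1,*

$$I=\max_{\varphi\in\mathcal L}J(\varphi)=\inf_{b\in\mathcal B}D(b)<\infty. \tag{4.2}$$

*The maximizer $\widehat\varphi$ is unique up to an additive constant, and*

$$D(b)-I\ge\frac12\int(\theta^b-\nabla\widehat\varphi)\cdot a(\theta^b-\nabla\widehat\varphi)\,d\mu,\qquad b\in\mathcal B. \tag{4.3}$$

*If a Borel map $\theta:E\to C$ is not a.e. the gradient of a function in $\mathcal L$, then $\inf_{b\in\mathcal B}\Psi(\theta,b)=-\infty$.*

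*Proof.* (1) Fix $b^0\in\mathcal B$. Let $\mathcal N$ be the vector space of smooth, compactly supported, divergence-free fields $w:E\to E$, with the $L^1$ norm. For $w\in\mathcal N$ we have $b^0+w/q\in\mathcal B$ and

$$\Psi(\theta,b^0+w/q)=\Psi(\theta,b^0)+\int\theta\cdot w\,dz. \tag{4.4}$$

The set $\mathcal S$ of $C$-valued elements of $L^\infty(E;H)$ is convex and weak\* compact. The function (4.4) is continuous and affine in $w$, and it is concave in $\theta$. It is also weak\* upper semicontinuous in $\theta$. Indeed, its linear terms have integrable coefficients, and

$$\int\theta\cdot a\theta\,d\mu=\sup_{\eta\in L^\infty(E;H)}\int(2\eta\cdot a\theta-\eta\cdot a\eta)\,d\mu$$

is a supremum of weak\* continuous functions. These are the hypotheses of Sion's minimax theorem [17], which yields

$$\inf_{w\in\mathcal N}D(b^0+w/q)=\max_{\theta\in\mathcal S}\Big\{\Psi(\theta,b^0)+\inf_{w\in\mathcal N}\int\theta\cdot w\,dz\Big\}. \tag{4.5}$$

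(2) The inner infimum is zero if $\theta$ annihilates $\mathcal N$, and it is $-\infty$ otherwise. Gradients of functions in $\mathcal L$ annihilate $\mathcal N$.

Conversely, suppose that $\theta\in\mathcal S$ annihilates $\mathcal N$. Work in an orthonormal basis $(v_i)$ of $E$. Testing with $w=(\partial_jf)v_i-(\partial_if)v_j$, $f\in C_c^\infty(E)$, shows that $\partial_j\theta_i=\partial_i\theta_j$ as distributions. Thus $\theta*\rho_\varepsilon$ is the gradient of an $R$-Lipschitz function that vanishes at the origin. By the Arzelà–Ascoli theorem, $\theta=\nabla\varphi$ a.e. for some Lipschitz function $\varphi$ on $E$. Since $\theta$ takes values in $H$, this function does not depend on $u$. Hence $\varphi\in\mathcal L$.

This proves the last assertion. It also identifies the right-hand side of (4.5) with $\max_{\mathcal L}J=I$. As $J(\varphi)\le D(b)$ for all $\varphi\in\mathcal L$ and $b\in\mathcal B$, we obtain (4.2).

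(3) The functional (4.1) is strictly concave in $\nabla\varphi$, which gives uniqueness. By the first-order condition for $\theta^b$, every $\theta\in C$ satisfies

$$\theta^b\cdot b+\gamma(\cdot,\theta^b)-\theta\cdot b-\gamma(\cdot,\theta)\ge\tfrac12(\theta^b-\theta)\cdot a(\theta^b-\theta).$$

Taking $\theta=\nabla\widehat\varphi$ and integrating proves (4.3). ∎

We now return to the investment problem. By Lemma A.1 in the Appendix, each $b\in\mathcal B$ is the drift of a stationary model $P^b\in\Pi$.

**Theorem 4.2.** *Under Assumption 4.1 the following statements hold.*

*(i) The robust growth rate is*

$$\lambda=I=\inf_{P\in\Pi}\sup_{\theta\in\mathcal A}g(\theta,P).$$

*It is unchanged if (2.2) is restricted to feedback portfolios or to functionally generated portfolios.*

*(ii) There is a stationary model $P^*\in\Pi$ such that the portfolio $\theta^*$ of Lemma 3.1 satisfies*

$$g(\theta,P^*)\le\lambda\le g(\theta^*,P)\qquad\text{for all }\theta\in\mathcal A,\ P\in\Pi.$$

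*(iii) We have $g(\nabla\widehat\varphi(Y),P)=\lambda$ for every $P\in\Pi$ under which the finite variation part of $Y$ has the form $\int_0^\cdot\beta_t\,dt$ with*

$$\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\,\mathbb E_P\int_0^T(|\beta_t|-N)^+dt=0. \tag{4.6}$$

*This includes all the models $P^b$.*

*(iv) A feedback rule $\theta:E\to C$ that is not a.e. the gradient of a function in $\mathcal L$ has robust growth rate $-\infty$.*

*Proof.* (1) Let $b\in\mathcal B$, and let $M$ be the martingale part of $Y$ under $P^b$. For $\theta\in\mathcal A$, formula (2.1) gives

$$\log V_T^\theta\le\omega(Y_0)-\omega(Y_T)+\int_0^T\big[\theta^b\cdot b+\gamma(\cdot,\theta^b)\big](Z_t)\,dt+\int_0^T\theta_t\cdot dM_t.$$

The last term has second moment at most $R^2T\int\operatorname{tr}a\,d\mu$. After division by $T$, the right-hand side thus converges to $D(b)$ in probability. Therefore

$$g(\theta,P^b)\le D(b). \tag{4.7}$$

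For a feedback rule, the same computation gives $g(\theta(Z),P^b)=\Psi(\theta,b)$. Statements (i) and (iv) now follow from Lemma 3.1 and Theorem 4.1.

(2) Choose $b_n\in\mathcal B$ with $D(b_n)\to I$, and put $P^*=\sum_{n\ge1}2^{-n}P^{b_n}$. A process that is a semimartingale under each of countably many laws is a semimartingale under any mixture of them [15, Theorem II.3]. Since $P^{b_n}\le2^nP^*$, brackets and stochastic integrals computed under $P^*$ are versions of those computed under $P^{b_n}$. Hence $P^*$ satisfies condition 1 of Definition 2.1. It also inherits condition 2, and it is stationary with marginal $\mu$. Thus $P^*\in\Pi$.

Events whose $P^*$-probability tends to one have the same property under each $P^{b_n}$. So $g(\theta,P^*)\le g(\theta,P^{b_n})$, and (ii) follows from (4.7).

(3) Approximate $\widehat\varphi$ by $\varphi_n\in\mathcal G$ as in Lemma 4.1, and put $\delta_n=\nabla\widehat\varphi-\nabla\varphi_n$. Let $M$ now be the local martingale part of $Y$ under $P$. Then

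$$\begin{aligned}\big|\log V_T^{\nabla\widehat\varphi(Y)}-\log V_T^{\nabla\varphi_n(Y)}\big|\le{}&\int_0^T\big[|\delta_n|(N+c_0\operatorname{tr}a)\big](Z_t)\,dt\\&+2R\int_0^T(|\beta_t|-N)^+dt+\Big|\int_0^T\delta_n(Y_t)\cdot dM_t\Big|.\end{aligned}$$

The stochastic integral has bracket $O(T)$ a.s., so it is $o(T)$ a.s. The first term, divided by $T$, converges to $\int|\delta_n|(N+c_0\operatorname{tr}a)\,d\mu$, which vanishes as $n\to\infty$. Let $T\to\infty$, then $n\to\infty$, and finally $N\to\infty$. By (4.6) and Lemma 3.1, $T^{-1}\log V_T^{\nabla\widehat\varphi(Y)}$ converges in probability to $\lim_nJ(\varphi_n)=\lambda$. ∎

**Remark 4.1.** These theorems give a test for worst-case models. If $\theta^b=\nabla\varphi$ a.e. for some $\varphi\in\mathcal L$, then $D(b)=J(\varphi)$. In that case $\varphi$ is optimal, $\lambda=D(b)$, and $P^b$ is a worst-case model. Otherwise (4.3) shows that $D(b)>\lambda$.

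**Remark 4.2.** The portfolio $\theta^*$ guarantees the rate $\lambda$ in every model, but it depends on the path. Smooth functionally generated portfolios come within any $\varepsilon>0$ of $\lambda$ in every model. We do not claim that the limiting rule $\nabla\widehat\varphi$ attains $\lambda$ in models violating (4.6). A restriction on the drift also accompanies the concave optimizer in [10].

## 5. Existence of a stationary drift

Write $A=qa$, and let $\operatorname{div}$ act on the rows of a matrix. If the distribution $\operatorname{div}_yA$ is an integrable function on $E$, then

$$b=\frac1{2q}\operatorname{div}(q\alpha)$$

belongs to $\mathcal B$. Under this condition, Theorem 4.2 solves the constrained problem with a stochastic factor. As in the unconstrained problem [9], the optimal generating function ignores the factor. Here the covariance does not have to be modified.

Without a factor, a purely local condition suffices. We require a field $F_0\in L^1_{\rm loc}(H;H)$ such that

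$$\int\Big(\frac12A:\nabla^2f+F_0\cdot\nabla f\Big)dy=0\qquad\text{for all }f\in C_c^\infty(H). \tag{5.1}$$

If $A\in W^{1,1}_{\rm loc}$, one can take $F_0=\frac12\operatorname{div}A$. In particular, (5.1) holds for all the inputs considered in [10].

**Theorem 5.1.** *Let $m=0$ and assume (5.1). Then $\lambda=I$, the portfolio $\theta^*$ is optimal, and problems (P1), (P2) and (P3) have the same value. This value is finite if and only if $\mathcal B\ne\emptyset$. In that case all the conclusions of Theorems 4.1 and 4.2 hold.*

*Proof.* If $I=\infty$, the assertions about the values and about $\theta^*$ follow from Lemma 3.1, and $\mathcal B=\emptyset$ by Theorem 4.1. It remains to find an element of $\mathcal B$ when $I<\infty$.

(1) Put $\Lambda(f)=-\frac12\int A:\nabla^2f\,dy$ for $f\in C_c^\infty(H)$. If $\|\nabla f\|_\infty\le r$, then $\pm f\in\mathcal G$, and so

$$|\Lambda(f)|\le I+c_0\int\operatorname{tr}a\,d\mu.$$

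By the Hahn–Banach and Riesz representation theorems, there is a finite $H$-valued measure $F$ with $\Lambda(f)=\int\nabla f\cdot dF$. By (5.1), the Radon measure $\Gamma=F-F_0\,dy$ has zero divergence.

(2) We regularize $F$ with a partition of unity, as in [13], and correct the resulting error in the divergence. Define

$$k_\varepsilon(y)=y\int_1^\infty s^{d-2}\rho_\varepsilon(sy)\,ds,\qquad y\in H\setminus\{0\}.$$

This field is supported in the ball of radius $\varepsilon$. The substitutions $v=sy$ and $t=1/s$ give $\|k_\varepsilon\|_{L^1}\le\varepsilon$ and

$$\int k_\varepsilon\cdot\nabla f\,dy=\int\rho_\varepsilon(v)\int_0^1v\cdot\nabla f(tv)\,dt\,dv=\int\rho_\varepsilon f\,dv-f(0).$$

Thus $\operatorname{div}k_\varepsilon=\delta_0-\rho_\varepsilon$, where $\delta_0$ is the Dirac measure.

Let $(\chi_j)_{j\ge1}$ be a locally finite partition of unity in $C_c^\infty(H)$. The measures $\xi_j=\operatorname{div}(\chi_j\Gamma)=\nabla\chi_j\cdot\Gamma$ are finite, and $\sum_j\xi_j=0$. Choose $\varepsilon_j\in(0,1]$ so small that

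$$\|\chi_jF_0-(\chi_jF_0)*\rho_{\varepsilon_j}\|_{L^1}+\|\xi_j*k_{\varepsilon_j}\|_{L^1}\le2^{-j},$$

and set

$$\widetilde F=F_0+\sum_j\big[(\chi_j\Gamma)*\rho_{\varepsilon_j}+\xi_j*k_{\varepsilon_j}\big].$$

The sum is locally finite, and its $j$th term has divergence $\xi_j$. Hence $\widetilde F$ also satisfies (5.1). On the other hand,

$$\widetilde F=\sum_j\big[(\chi_jF)*\rho_{\varepsilon_j}+\chi_jF_0-(\chi_jF_0)*\rho_{\varepsilon_j}+\xi_j*k_{\varepsilon_j}\big],$$

so $\|\widetilde F\|_{L^1}\le|F|(H)+1$. Therefore $\widetilde F/q\in\mathcal B$. ∎

## 6. Explicit results

In this section $m=0$ and $K$ is the unit simplex, with vertices $\mathbf u_1,\dots,\mathbf u_d$. For $\pi=\mathbf e+\theta$ we have $\gamma=\frac12\sum_i\pi_i(\mathbf u_i-\pi)\cdot a(\mathbf u_i-\pi)$. Since $\mathbf u_i-\pi\in H$, it follows that

$$\gamma=\frac12\sum_is_i\pi_i(1-\pi_i)\qquad\text{if }a=\mathsf P\operatorname{diag}(s)\mathsf P. \tag{6.1}$$

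### 6.1. Volatility-stabilized markets

Let $c(x)=\operatorname{diag}(x)-xx^\top$, and let $p$ be the Dirichlet density with parameters $\nu_i>1$. Put $\bar\nu=\sum_i\nu_i$. For equal parameters these are the inputs of the volatility-stabilized market [6], which is the motivating example of [10].

**Proposition 6.1.** *The optimal feedback portfolio $\widehat\pi=\mathbf e+\nabla\widehat\varphi$ is*

$$\widehat\pi_i(x)=\big(\nu_i/2-t(x)x_i\big)^+,$$

*where $t(x)>0$ is determined by $\sum_i\widehat\pi_i(x)=1$. The robust long-only growth rate is*

$$\lambda=\frac12\int\sum_i\frac{\widehat\pi_i(x)(\nu_i-\widehat\pi_i(x))}{x_i}\,p(x)\,dx-\frac{\bar\nu-1}2.$$

*Proof.* Here $a=\mathsf P\operatorname{diag}(1/x)\mathsf P$, and $\int x_i^{-1}p\,dx=(\bar\nu-1)/(\nu_i-1)$. In particular, (2.3) holds. The density $p$ is invariant for the Wright–Fisher diffusion with covariance $c$ and drift $\frac12(\nu_i-\bar\nu x_i)$. In logarithmic coordinates its drift is

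$$b=\mathsf P\Big(\frac{\nu_i-1}{2x_i}\Big)_{i\le d},$$

so $b\in\mathcal B$. By (6.1),

$$\theta\cdot b+\gamma=\frac12\sum_i\frac{\pi_i(\nu_i-\pi_i)}{x_i}-\frac1{2d}\sum_i\frac{\nu_i-1}{x_i}.$$

The Kuhn–Tucker conditions show that $\widehat\pi$ maximizes this expression over $K$. The multiplier $t(x)$ is positive because $\bar\nu>2$. Integration gives the stated formula for $D(b)$.

It remains to show that $\widehat\pi-\mathbf e$ is a gradient. Let $f_i$ be a primitive of $s\mapsto(\nu_i/2-e^s)^+$, and put

$$\varphi(y)=\max_{s\in\mathbb R}\Big\{\sum_if_i(y_i+s)-s\Big\},\qquad y\in H.$$

The maximizer satisfies $e^{y_i+s}=t(x)x_i$. The function $\varphi$ is concave, and freezing $s$ at the maximizer gives a differentiable minorant that touches it at $y$. Hence $\varphi$ is differentiable with $\nabla\varphi=\mathsf P\widehat\pi=\widehat\pi-\mathbf e$. Now apply Remark 4.1. ∎

### 6.2. Gaussian inputs

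Let $d\ge3$, $a=\mathsf P$ and $q\propto e^{-y\cdot By}$, where $B$ is symmetric and positive definite on $H$. The Ornstein–Uhlenbeck drift $b=-By$ belongs to $\mathcal B$. Without constraints it is the worst case, because its growth-optimal portfolio $\theta=-By$ is a gradient; compare [11].

**Proposition 6.2.** *If $B$ is not a multiple of the identity, then $D(b)>\lambda$. Moreover, the long-only growth-optimal portfolio of the Ornstein–Uhlenbeck model has robust growth rate $-\infty$.*

*Proof.* We have $\gamma=\frac{d-1}{2d}-\frac12|\theta|^2$, so $\theta^b(y)$ is the Euclidean projection of $-By$ onto $C$. Fix $i\ne j$ and put $v=(\mathbf u_i-\mathbf u_j)/\sqrt2$. On a nonempty open set the projection lies in the relative interior of the edge parallel to $v$. There $\theta^b$ has the Jacobian $-vv^\top B$, which is symmetric only if $v$ is an eigenvector of $B$.

The edge directions span $H$, and adjacent edges are not orthogonal. If all of them were eigenvectors, $B$ would therefore be a multiple of the identity. Thus $\theta^b$ is not a gradient. Remark 4.1 and Theorem 4.2(iv) give the claims. ∎

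### 6.3. The cost of concavity

Let $a=\mathsf P$, fix a unit vector $v\in H$, and consider the probability densities

$$q_0\propto e^{-|y|^2},\qquad q_k=q_0\big(1+\tfrac12\sin(k\,v\cdot y)\big),\quad k\ge1.$$

**Proposition 6.3.** *We have $\lambda(q_k)\to\infty$. In contrast, every portfolio generated by a positive concave $C^2$ function has growth rate at most $\frac32\lambda(q_0)<\infty$ for each of these inputs.*

*Proof.* Use (4.1) with $b=\frac12\nabla\log q_k$ and $\varphi=(r/k)\sin(k\,v\cdot y)\in\mathcal L$. This gives

$$\lambda(q_k)\ge\frac{rk}4\int\cos^2(k\,v\cdot y)\,q_0\,dy-O(1)\longrightarrow\infty.$$

A positive concave $C^2$ function $G$ generates a long-only portfolio [5, Proposition 3.1.15]. As in (3.1), its growth rate is the $\mu$-integral of $-c:\nabla^2G/(2G)$. This integrand is nonnegative and does not depend on $k$. Since $q_k\le\frac32q_0$, the bound follows. ∎

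## 7. Application to ranked data

What is empirically stable is the distribution of the *ranked* market weights. Kardaras and Robertson [11] treat ranked inputs under the assumption that their symmetric extensions are smooth. This excludes even constant volatilities that differ from rank to rank. We can dispense with that assumption.

Let $m=0$, and let $K$ be invariant under permutations. Suppose that $a$ and $q>0$ are given on the closed chamber $\mathcal W=\{y\in H:y_1\ge\dots\ge y_d\}$ and are locally Lipschitz there, with $a$ positive definite on $H$ and $\int_{\mathcal W}q\,dy=1/d!$. Write each $y\in H$ as $y=\tau w$, where $w\in\mathcal W$ and $\tau$ is a permutation matrix, with ties broken lexicographically. Set

$$q(y)=q(w),\qquad a(y)=\tau a(w)\tau^\top.$$

Assumption 2.1 holds, although $a$ is in general discontinuous. Let $\Pi^{\rm rank}\supset\Pi$ be the class obtained by requiring condition 2 of Definition 2.1 only for permutation invariant $h$. Since $\operatorname{tr}a$ is invariant, we may again assume (2.3).

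**Theorem 7.1.** *The robust growth rate over $\Pi^{\rm rank}$ equals $I$, and a mixture of portfolios with symmetric generating functions attains it. If $I<\infty$, then Theorems 4.1 and 4.2 apply, and $P^*$ is also a worst-case model in $\Pi^{\rm rank}$.*

*Proof.* (1) We first verify (5.1). For $d=2$, the matrix $A=qa$ is locally Lipschitz on $H$, so let $d\ge3$. For $i<j$, let $\Sigma_{ij}=\{y\in H:y_i=y_j\}$, with unit normal $\mathbf n_{ij}$. Let $\Sigma'$ be the union of the pairwise intersections of these hyperplanes. It has codimension two.

Choose a Lipschitz function $\chi$ that equals one on $[0,1/2]$ and zero on $[1,\infty]$. On $H\setminus\Sigma'$ put

$$\chi_{ij}(y)=\chi\Big(\frac{|y_i-y_j|}{s_{ij}(y)}\Big),\qquad s_{ij}(y)=\min_{k<l,\ (k,l)\ne(i,j)}|y_k-y_l|.$$

Then $\chi_{ij}=1$ near $\Sigma_{ij}\setminus\Sigma'$, and $\chi_{ij}=0$ near $\Sigma_{kl}\setminus\Sigma'$ for every other pair. Where $\nabla\chi_{ij}\ne0$, we have $|y_i-y_j|\le s_{ij}$ and hence $\operatorname{dist}(y,\Sigma')\le\mathrm{const}\cdot s_{ij}$. Thus $|\nabla\chi_{ij}|\le\mathrm{const}/\operatorname{dist}(\cdot,\Sigma')$, which is locally integrable. Define

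$$\widetilde A=A+\sum_{i<j}\chi_{ij}\big(\mathbf n_{ij}\mathbf n_{ij}^\top A-A\,\mathbf n_{ij}\mathbf n_{ij}^\top\big).$$

The correction is antisymmetric, so $\widetilde A:\nabla^2f=A:\nabla^2f$.

Near $\Sigma_{ij}\setminus\Sigma'$ we have $\widetilde A\mathbf n_{ij}=(\mathbf n_{ij}\cdot A\mathbf n_{ij})\mathbf n_{ij}$. Reflection in $\Sigma_{ij}$ is a permutation, so this vector has equal limits from both sides. On $H\setminus\Sigma'$, the distribution $\operatorname{div}\widetilde A$ therefore coincides with the pointwise divergence, which is locally integrable on $H$.

The set $\Sigma'$ contributes nothing. Indeed, $\widetilde A$ is locally bounded, and a cutoff removing the $\varepsilon$-neighborhood of $\Sigma'$ can be chosen with gradient of local $L^1$ norm $O(\varepsilon)$. Hence $F_0=\frac12\operatorname{div}\widetilde A$ satisfies (5.1). By Theorem 5.1, the value over $\Pi$ is $I$, so the value over $\Pi^{\rm rank}$ is at most $I$.

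(2) The functional $J$ is concave and permutation invariant on $\mathcal G$. Averaging $\varphi$ over all permutations thus does not decrease $J(\varphi)$, and we may take symmetric functions $\varphi_n$ in Lemma 3.1. For these, $j_{\varphi_n}$ is permutation invariant, also at ties. The proof of Lemma 3.1 then gives $g(\theta^*,P)\ge I$ for every $P\in\Pi^{\rm rank}$. ∎

**Example 7.1** (First-order models). Suppose that the inputs come from the model in which the log-capitalization of the stock of rank $k$ has drift $\eta_k$ and volatility $\sigma_k>0$, with independent Brownian motions. Assume that $\sum_k\eta_k=0$, that $\eta_1+\dots+\eta_k<0$ for $k<d$, and that $\sigma_k^2$ is affine in $k$. Then $Y$ has a stationary law under which the gaps between consecutive ranks are independent and exponentially distributed [8]. So the inputs are of the above type, and the bounded drift $b$ of the model belongs to $\mathcal B$.

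By (6.1), the portfolio $\mathbf e+\theta^b$ gives the stock of rank $k$ a constant weight. Under the long-only constraint this weight is

$$\widehat\pi_k=\Big(\frac12+\frac{\eta_k-t}{\sigma_k^2}\Big)^+,$$

with $t$ chosen so that the weights sum to one. Thus $\theta^b$ is a.e. the gradient on $H$ of $\sum_k\widehat\pi_ky_{(k)}$, where $y_{(1)}\ge\dots\ge y_{(d)}$ are the ranked coordinates. By Remark 4.1 and Theorem 7.1, the robust long-only growth rate over $\Pi^{\rm rank}$ is

$$\sum_k\Big[\widehat\pi_k\eta_k+\frac12\sigma_k^2\widehat\pi_k(1-\widehat\pi_k)\Big].$$

Finally, Lemma A.1 also extends the value formula of [11] for unconstrained portfolios on the simplex to measurable inputs.

**Proposition 7.1.** *Let $m=0$, with arbitrary inputs satisfying Assumption 2.1 and (2.3). Admit all predictable $H$-valued processes that are $Y$-integrable in every model. Then the robust growth rate over $\Pi$ is $I_\infty=\sup_{\varphi\in C_c^\infty(H)}J(\varphi)$. For ranked inputs the same holds over $\Pi^{\rm rank}$.*

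*Proof.* The lower bound follows from Lemma 3.1 and, in the ranked case, from symmetrization. Suppose that $I_\infty<\infty$. Put $\bar a=\frac12\mathsf P(a_{ii})_{i\le d}$ and $\|\theta\|^2=\int\theta\cdot a\theta\,d\mu$. Then

$$J(\varphi)=J(0)+\Lambda_0(\varphi)-\tfrac12\|\nabla\varphi\|^2,\qquad\Lambda_0(\varphi)=\int\big(\bar a\cdot\nabla\varphi-\tfrac12a:\nabla^2\varphi\big)d\mu.$$

Optimizing over multiples of $\varphi$ shows that $\Lambda_0$ has norm $\sqrt{2(I_\infty-J(0))}$ with respect to $\|\nabla\varphi\|$. By the Riesz theorem there is a field $\widehat\theta$ with

$$\Lambda_0(\varphi)=\int\widehat\theta\cdot a\nabla\varphi\,d\mu,\qquad I_\infty=J(0)+\tfrac12\|\widehat\theta\|^2.$$

The drift $b=a\widehat\theta-\bar a$ is $\mu$-integrable by the Cauchy–Schwarz inequality, and it satisfies (3.2).

Under $P^b$, formula (2.1) shows that $T^{-1}\log V_T^{\widehat\theta(Y)}\to I_\infty$ in probability. It also shows that $V^\theta/V^{\widehat\theta(Y)}$ is a positive local martingale for every admitted $\theta$. This ratio exceeds $e^{\varepsilon T}$ at time $T$ with probability at most $e^{-\varepsilon T}$. Hence $g(\theta,P^b)\le I_\infty$. ∎

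## Appendix

We use the superposition principle of Trevisan [18, Theorem 2.5] in the following form. Let $\mu$ be a probability measure on a Euclidean space, and let $\alpha\ge0$ and $b$ be $\mu$-integrable Borel coefficients satisfying (3.2). Then, on each bounded time interval, the martingale problem for $\frac12\alpha:\nabla^2+b\cdot\nabla$ has a continuous solution whose one-dimensional marginals all equal $\mu$.

That result says nothing about time averages, which Definition 2.1 prescribes. We obtain them by combining mollification, as in [7, 18], with a resolvent estimate of Kipnis–Varadhan type [12] that is uniform in the drift.

**Lemma A.1.** *Let $\mu=q\,dz$ be a probability measure on a Euclidean space $E$, with $q>0$. Let $\alpha$ be Borel, symmetric and positive definite, and suppose that $(q\alpha)^{-1}$ is locally integrable. Let $b$ be Borel, and assume that $|b|+\operatorname{tr}\alpha\in L^1(\mu)$ and that (3.2) holds. Then there is a stationary law $P^b$ on $C([0,\infty);E)$, with marginal $\mu$, under which:*

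*(a) $M=Z-Z_0-\int_0^\cdot b(Z_t)\,dt$ is a local martingale with $\langle M\rangle=\int_0^\cdot\alpha(Z_t)\,dt$;*

*(b) $T^{-1}\int_0^Th(Z_t)\,dt\to\int h\,d\mu$ a.s. for every Borel $h$ with $\int h^+d\mu<\infty$.*

*Proof.* (1) *Smooth models.* In this proof $A=q\alpha$. For $0<\varepsilon\le1$ put

$$q_\varepsilon=q*\rho_\varepsilon,\qquad A_\varepsilon=A*\rho_\varepsilon,\qquad\alpha_\varepsilon=\frac{A_\varepsilon}{q_\varepsilon},\qquad b_\varepsilon=\frac{(qb)*\rho_\varepsilon}{q_\varepsilon}.$$

These functions are smooth, and $\alpha_\varepsilon$ is positive definite. Equation (3.2) holds for $\mu_\varepsilon=q_\varepsilon\,dz$ and $L_\varepsilon=\frac12\alpha_\varepsilon:\nabla^2+b_\varepsilon\cdot\nabla$. The superposition principle provides solutions with marginals $\mu_\varepsilon$ on every bounded interval.

Since $b_\varepsilon$ and $\alpha_\varepsilon^{1/2}$ are locally Lipschitz, a solution is determined by its initial law. The solutions are therefore consistent and define a stationary law $P_\varepsilon$ on $C([0,\infty);E)$. Let $M^\varepsilon$ be the martingale part of $Z$ under $P_\varepsilon$.

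(2) *A uniform estimate.* Fix $v\in C_c^\infty(E;E)$, and put $h_\varepsilon=q_\varepsilon^{-1}\operatorname{div}v$. The map $A\mapsto v\cdot A^{-1}v$ is convex. By Jensen's inequality and the local integrability of $A^{-1}$,

$$\kappa:=\sup_{\varepsilon\le1}\int v\cdot A_\varepsilon^{-1}v\,dz<\infty.$$

We claim that

$$\mathbb E_{P_\varepsilon}\Big|\int_0^Th_\varepsilon(Z_t)\,dt\Big|\le5\sqrt{\kappa T}. \tag{A.1}$$

Let $O$ be an open ball containing the support of $v$. Let $\psi\in C^2(\overline O)$ solve $T^{-1}\psi-L_\varepsilon\psi=h_\varepsilon$ in $O$, with $\psi=0$ on $\partial O$. We have

$$q_\varepsilon L_\varepsilon\psi=\tfrac12\operatorname{div}(A_\varepsilon\nabla\psi)+\big(q_\varepsilon b_\varepsilon-\tfrac12\operatorname{div}A_\varepsilon\big)\cdot\nabla\psi,$$

and the field in parentheses has zero divergence. Multiply the equation by $q_\varepsilon\psi$ and integrate by parts. With $\mathcal E=\int_O\nabla\psi\cdot A_\varepsilon\nabla\psi\,dz$, this gives

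$$\frac1T\int_O\psi^2d\mu_\varepsilon+\frac12\mathcal E=-\int_Ov\cdot\nabla\psi\,dz\le\sqrt{\kappa\mathcal E}.$$

Consequently $\mathcal E\le4\kappa$ and $\int_O\psi^2d\mu_\varepsilon\le\kappa T/2$.

Extend $\psi$ and $\nabla\psi$ by zero outside $O$. On the event that $Z$ stays in $O$ up to time $T$, Itô's formula yields

$$\int_0^Th_\varepsilon(Z_t)\,dt=\psi(Z_0)-\psi(Z_T)+\frac1T\int_0^T\psi(Z_t)\,dt+\int_0^T\nabla\psi(Z_t)\cdot dM_t^\varepsilon.$$

By stationarity, the right-hand side has $L^2(P_\varepsilon)$ norm at most $3\sqrt{\kappa T/2}+2\sqrt{\kappa T}\le5\sqrt{\kappa T}$. Letting $O$ increase to $E$ proves (A.1).

(3) *Tightness.* Put $\zeta_\varepsilon=|b_\varepsilon|+\operatorname{tr}\alpha_\varepsilon$ and $\zeta=|b|+\operatorname{tr}\alpha$. As $\varepsilon\to0$, we have $q_\varepsilon\to q$ and $\zeta_\varepsilon q_\varepsilon\to\zeta q$ in $L^1(dz)$. For stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$ and any $N>0$,

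$$\mathbb E_{P_\varepsilon}\int_\tau^{\tau'}\zeta_\varepsilon(Z_t)\,dt\le N\delta+T\int(\zeta_\varepsilon-N)^+d\mu_\varepsilon=:\eta.$$

Hence $\mathbb E_{P_\varepsilon}|Z_{\tau'}-Z_\tau|\le\eta+\sqrt\eta$. The last integral converges to $\int(\zeta-N)^+d\mu$, which is small for large $N$. The marginals also converge, so Aldous' criterion [1] gives tightness along any sequence $\varepsilon\to0$. Let $P^b$ be a weak limit along a subsequence. It is a stationary law on continuous paths, with marginal $\mu$.

(4) *Passage to the limit.* Suppose that $f_\varepsilon q_\varepsilon\to fq$ in $L^1(dz)$. For bounded continuous $\widetilde f$,

$$\int|f_\varepsilon-\widetilde f|\,d\mu_\varepsilon\longrightarrow\int|f-\widetilde f|\,d\mu,$$

and the limit can be made arbitrarily small. By stationarity, we may therefore replace both $f_\varepsilon$ and $f$ by $\widetilde f$ in time integrals, with an arbitrarily small $L^1$ error. It follows that

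$$\mathbb E_{P_\varepsilon}\Big[\xi\int_s^tf_\varepsilon(Z_u)\,du\Big]\longrightarrow\mathbb E_{P^b}\Big[\xi\int_s^tf(Z_u)\,du\Big]$$

for every bounded continuous path functional $\xi$. The expected absolute values of the time integrals converge for the same reason.

Take $f_\varepsilon=L_\varepsilon\phi$ with $\phi\in C_c^\infty(E)$. We see that $P^b$ solves the martingale problem for $\frac12\alpha:\nabla^2+b\cdot\nabla$, and (a) follows by localization. Taking $f_\varepsilon=h_\varepsilon$ and using (A.1), we obtain

$$\mathbb E_{P^b}\Big|\int_0^Th(Z_t)\,dt\Big|\le5\sqrt{\kappa T}\qquad\text{for }h=q^{-1}\operatorname{div}v. \tag{A.2}$$

(5) *Time averages.* Let $\mathcal I$ be the shift-invariant $\sigma$-field. By Birkhoff's theorem, the time average of any $h\in L^1(\mu)$ converges, a.s. and in $L^1$, to $\bar h=\mathbb E_{P^b}[h(Z_0)\mid\mathcal I]$. By (A.2), $\bar h=0$ whenever $h=q^{-1}\operatorname{div}v$.

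These functions are dense in the mean-zero subspace of $L^1(\mu)$. Indeed, a bounded function that annihilates all of them has zero distributional gradient and is constant. Since $h\mapsto\bar h$ is a contraction, $\bar h=\int h\,d\mu$ for every $h\in L^1(\mu)$. If $\int h\,d\mu=-\infty$, apply this to $h\vee(-N)$ and let $N\to\infty$. This proves (b). ∎
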